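\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\downcl}[1]{\lceil #1\rceil}
\newcommand{\PFA}{\mathrm{PFA}^+}
\DeclareMathOperator{\cf}{cf}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Obstructions for normally spanned sets at every scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lorenz and Pitz showed that a set of vertices $U$ in a connected graph $G$ lies in a normal tree if and only if every $U$-rooted minor of $G$ has countable colouring number.

We extend this theorem to every scale $K\ge 0$, the original being the case $K=0$. If just the locally $K$-fat $U$-rooted minors have countable colouring number, then $G$ is quasi-isometric, with additive error $O(K)$ and no multiplicative error, to a graph in which the image of $U$ lies in a normal tree. The converse holds as well, so the error is optimal up to a constant factor.

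Local fatness cannot be replaced by the usual fatness in ZFC: for every $K\ge2$, the resulting statement fails under the Continuum Hypothesis, although it holds under the forcing axiom $\PFA$.
\end{abstract}

\keywords{Normal spanning tree, colouring number, fat minor, quasi-isometry}
\subjclass[2020]{05C63, 05C83, 51F30, 03E35}

\maketitle

\section{Introduction}

A rooted tree $T$ in a graph $G$ is \textbf{normal} if the two ends of every $T$-path in $G$ are comparable in the tree order of $T$. A set of vertices is \textbf{normally spanned} if some normal tree includes it. In a connected graph every countable set is normally spanned, whereas the vertex set of an uncountable clique never is.

The obstructions are described by the colouring number of Erd\H{o}s and Hajnal \cite{EH}. A graph has \textbf{countable colouring number} if, in some well-order of its vertices, each vertex has only finitely many earlier neighbours. Halin \cite{Halin} conjectured, and Pitz \cite{Pitz} proved, that a connected graph has a normal spanning tree exactly when all its minors have countable colouring number. Lorenz and Pitz strengthened this as follows, where a minor is \textbf{$U$-rooted} if all its branch sets meet $U$.

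\begin{thm}[\cite{LP}]\label{thm_LP}
Let $G$ be a connected graph and $U\subseteq V(G)$. Then $U$ is normally spanned if and only if all $U$-rooted minors of $G$ have countable colouring number.
\end{thm}

Related characterisations have been found for connectoids by Bowler and Reich \cite{BR}, and for graphs of larger infinite tree-width by Bowler, Lorenz, Pitz and Stegemann \cite{BLPS}.

Theorem~\ref{thm_LP} says nothing about how badly a set fails to be normally spanned. An uncountable clique has diameter one, and changing its distances by one turns it into a single vertex. If all its edges are subdivided many times, a much larger change is needed. This raises the question whether rooted minors also determine \emph{how far} $G$ is from a graph in which $U$ is normally spanned.

To make this precise, let $M\ge1$ and $c\ge0$ be integers. A map $f\colon V(G)\to V(G')$ between connected graphs is an \textbf{$(M,c)$-quasi-isometry} if
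\[
M^{-1}d_G(x,y)-c\;\le\; d_{G'}(f(x),f(y))\;\le\; M\,d_G(x,y)+c
\]
for all $x,y\in V(G)$, and every vertex of $G'$ has distance at most $c$ from the image of $f$. We call $U$ \textbf{$(M,c)$-normally spanned} if there is such a map with $f(U)$ normally spanned in $G'$, and \textbf{coarsely normally spanned} if this holds for some $M$ and $c$. A $(1,0)$-quasi-isometry is an isomorphism, so `$(1,0)$-normally spanned' means `normally spanned'.

A \textbf{model} of a graph $H$ in $G$ consists of disjoint non-empty connected \textbf{branch sets} $V_h\subseteq V(G)$ for $h\in V(H)$ and, for every edge $hh'$ of $H$, a $V_h$--$V_{h'}$ path $P_{hh'}$, its \textbf{branch path}. The inner vertices of a branch path must avoid all branch sets and all other branch paths. Following Georgakopoulos and Papasoglu \cite{GP}, a model is \textbf{$K$-fat} if any two of its branch sets and branch paths have distance at least $K$ in $G$, except for the pairs $V_h,P_{hh'}$. Let us call a model \textbf{locally $K$-fat} if its restriction to every star in $H$ (not necessarily induced) is $K$-fat. A \textbf{(locally) $K$-fat $U$-rooted minor} of $G$ is a graph with a (locally) $K$-fat model all of whose branch sets meet $U$. For $K=0$, both notions give the ordinary $U$-rooted minors.

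Our main result extends Theorem~\ref{thm_LP}, which is its case $K=0$, to all scales.

\begin{thm}\label{thm_main}
Let $G$ be a connected graph, $U\subseteq V(G)$, and $K\ge0$ an integer.
\begin{enumerate}
\item If every locally $K$-fat $U$-rooted minor of $G$ has countable colouring number, then $U$ is $(1,480K)$-normally spanned.
\item If $U$ is $(1,K)$-normally spanned, then every locally $4K$-fat $U$-rooted minor of $G$ has countable colouring number.
\end{enumerate}
\end{thm}

Thus, for every $G$ and $U$, the least additive error and the least scale without obstructions agree up to absolute constant factors. We have not optimised these constants. The proof also yields a qualitative characterisation.

\begin{cor}\label{cor_main}
The following are equivalent for a set of vertices $U$ in a connected graph $G$:
\begin{enumerate}
\item $U$ is coarsely normally spanned,
\item $U$ is $(1,c)$-normally spanned for some $c$,
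\item for some $K$, every locally $K$-fat $U$-rooted minor of $G$ has countable colouring number.
\end{enumerate}
For $U=V(G)$, they hold if and only if $G$ is quasi-isometric to a graph with a normal spanning tree.
\end{cor}

Results that remove a multiplicative error in this way are known for quasi-isometries to trees, see Kerr \cite{Kerr}, and to graphs of bounded path-width, by Nguyen, Scott and Seymour \cite{NSS2}.

Georgakopoulos and Papasoglu \cite{GP} conjectured that graphs excluding a finite graph $H$ as a $K$-fat minor are quasi-isometric to graphs without an $H$ minor. This was refuted by Davies, Hickingbotham, Illingworth and McCarty \cite{DHIM}. The analogous statement for normal trees arises by dropping the word `locally':
\begin{enumerate}
\item[$(*_K)$] \emph{If every $K$-fat $U$-rooted minor of a connected graph $G$ has countable colouring number, then $U$ is coarsely normally spanned.}
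\end{enumerate}
Our second result determines its status for every $K$, and explains why Theorem~\ref{thm_main} uses the local notion.

\begin{thm}\label{thm_indep}
\leavevmode
\begin{enumerate}
\item The statements $(*_0)$ and $(*_1)$ are true.
\item Under the Continuum Hypothesis, $(*_K)$ fails for every $K\ge2$, even for $U=V(G)$.
\item Under $\PFA$, the statement $(*_K)$ holds for every $K$, with the conclusion that $U$ is $(1,2496K)$-normally spanned.
\end{enumerate}
\end{thm}

The axiom $\PFA$ is recalled in Section~\ref{sec_PFA}. It is consistent relative to a supercompact cardinal \cite{Baumgartner}, so under that consistency assumption $(*_K)$ is independent of ZFC for each $K\ge2$. We do not know whether large cardinals are needed for this.

Like the proofs in \cite{Pitz,LP}, ours is an induction along continuous chains of smaller sets. It uses ideas of Bowler, Carmesin, Komj\'ath and Reiher \cite{BCKR}, namely their stationary ladders and their form of Shelah's singular compactness argument \cite{Shelah}. The new difficulty is that errors must not accumulate, either over the steps of the induction or along a long path. For the first problem, we let the induction produce strategies in a separation game in place of trees. For the second, we add paths to the target graph so that every distance is almost realised by just two of them. We use neither Theorem~\ref{thm_LP} nor normal partition trees.

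\subsection{Organisation of this paper}

Section~\ref{sec_easy} collects background and proves Theorem~\ref{thm_main}(2). In Section~\ref{sec_ladders} we define ladders and turn them into fat or locally fat minors. Section~\ref{sec_dec} gives a decomposition lemma for graphs without ladders. In Section~\ref{sec_layer} we use it to build a \emph{layering}, and from this a quasi-isometry. Section~\ref{sec_hard} completes the proofs of Theorem~\ref{thm_main} and Corollary~\ref{cor_main}, and Section~\ref{sec_fat} completes the proof of Theorem~\ref{thm_indep}.

\section{The forwards implication}\label{sec_easy}

Throughout, $G$ is a connected graph, $U\subseteq V(G)$, and $K,L,\Delta$ are non-negative integers. Distances $d=d_G$ and diameters are measured in $G$ unless stated otherwise. A \textbf{geodesic} is a shortest path between its ends. We write $B(X,r)$ for the set of vertices at distance at most $r$ from $X$, and $N(X)$ for the set of neighbours of $X$ outside $X$. A set is \textbf{$L$-separated} if any two of its vertices have distance greater than $L$. A \textbf{$U$-component} is a component that meets $U$. We often identify subgraphs with their vertex sets.

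\subsection{Background on normal trees and the colouring number}

For a vertex $t$ of a rooted tree, let $\downcl{t}$ be the vertex set of the path from the root to $t$. The basic separation property of normal trees reads as follows, see \cite[\S1.5]{Diestel}.

\begin{lemma}\label{lem_sep}
If $t,t'$ are vertices of a normal tree in a graph, then every connected set containing $t$ and $t'$ meets $\downcl{t}\cap\downcl{t'}$. \qed
\end{lemma}

A set of vertices is \textbf{dispersed} if it can be separated from each ray by finitely many vertices.

\begin{thm}[Jung \cite{Jung}]\label{thm_Jung}
A set of vertices in a connected graph is normally spanned if and only if it is a countable union of dispersed sets. \qed
\end{thm}

We also use a well-known description of the colouring number.

\begin{lemma}\label{lem_orient}
A graph has countable colouring number if and only if it has an orientation in which all out-degrees are finite.
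\end{lemma}

\begin{proof}
Given a suitable well-order, direct every edge towards its earlier end. Conversely, given the orientation, enumerate the vertices as $(v_\xi)_\xi$ and let $Y_\xi$ be the countable set of vertices reachable from $v_\xi$. List the blocks $Y_\xi\setminus\bigcup_{\eta<\xi}Y_\eta$ one after another, each in order type at most $\omega$. A vertex has finitely many predecessors in its own block, and its neighbours in earlier blocks are out-neighbours.
\end{proof}

\subsection{Proof of the forwards implication}

\begin{lemma}\label{lem_easy}
Let $U$ be $(M,c)$-normally spanned. If $K>M(M+2c)$ or $(M,c)=(1,0)$, then every locally $K$-fat $U$-rooted minor $H$ of $G$ has countable colouring number.
\end{lemma}

\begin{proof}
Let $f$ be an $(M,c)$-quasi-isometry to a graph $G'$ with a normal tree $T\supseteq f(U)$. For a connected set $Y\subseteq V(G)$, let $\widehat Y$ be the set of vertices of $G'$ within distance $(M+c)/2$ of $f(Y)$. Adjacent vertices have images at distance at most $M+c$, so $\widehat Y$ is connected.

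Fix a locally $K$-fat $U$-rooted model of $H$. For adjacent $h,h'$, put $Y_{h,h'}=V_{h'}\cup(P_{hh'}\setminus V_h)$. We claim that
\begin{enumerate}[label=(\roman*)]
\item for fixed $h$, the sets $\widehat Y_{h,h'}$ are pairwise disjoint, and
\item for every edge $hh'$, the set $\widehat Y_{h,h'}\cup\widehat Y_{h',h}$ is connected.
\end{enumerate}
If $(M,c)=(1,0)$, then $f$ is an isomorphism and $\widehat Y=f(Y)$, so both claims hold for any model. Suppose that $K>M(M+2c)$. For fixed $h$, the sets $Y_{h,h'}$ are pairwise at least $K$ apart. Their images are therefore more than $M+c$ apart, which gives (i). As $K\ge2$, the path $P_{hh'}$ has an inner vertex. It lies in $Y_{h,h'}\cap Y_{h',h}$, which gives (ii).

Pick $t_h\in f(V_h\cap U)$ for every $h$. For each edge $hh'$, by (ii) and Lemma~\ref{lem_sep}, one of $\widehat Y_{h,h'}$ and $\widehat Y_{h',h}$ meets $\downcl{t_h}\cap\downcl{t_{h'}}$. So we can orient $H$ in such a way that $\widehat Y_{h,h'}$ meets $\downcl{t_h}$ whenever $hh'$ is directed from $h$ to $h'$. By (i), the out-degree of $h$ is at most $|\downcl{t_h}|$, and Lemma~\ref{lem_orient} applies.
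\end{proof}

Since $4K>1+2K$ for $K\ge1$, this proves Theorem~\ref{thm_main}(2).

\section{Ladders and fat minors}\label{sec_ladders}

Fix $K$. A \textbf{spider over} a set $X\subseteq V(G)$ consists of
\begin{itemize}
\item a countable connected set $C$, its \textbf{body}, that meets $U$ and avoids $B(X,3K)$,
\item a countably infinite set $A\subseteq X$ of \textbf{feet}, and
\item for every $a\in A$ a shortest $a$--$C$ path in $G$, the \textbf{leg} at $a$.
\end{itemize}
Every leg has length at least $3K+1$, and a leg of exactly this length meets $X$ only in its foot.

A \textbf{chain} is a weakly $\subseteq$-increasing sequence of sets $X_\alpha$ indexed by ordinals. It is \textbf{continuous} if $X_\ell=\bigcup_{\alpha<\ell}X_\alpha$ for all limit indices $\ell$. A \textbf{ladder} consists of
\begin{itemize}
\item a regular uncountable cardinal $\kappa$ and a stationary set $S\subseteq\kappa$,
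\item a continuous chain $(X_\alpha)_{\alpha<\kappa}$ of subsets of $V(G)$ of size less than $\kappa$, and
\item for every $\alpha\in S$, a spider over $X_\alpha$ that is included in $X_{\alpha+1}$.
\end{itemize}
We denote the body of spider $\alpha$ by $C_\alpha$, its set of feet by $A_\alpha$ and its legs by $Q_{\alpha,a}$. This is a metric, rooted variant of the ladders in \cite{BCKR}.

If $a_\alpha\in X_\alpha$ is chosen for stationarily many $\alpha$, then $a_\alpha$ is constant on a stationary set. Indeed, by continuity and Fodor's lemma, stationarily many $a_\alpha$ lie in one set $X_\gamma$, and $|X_\gamma|<\kappa$. We refer to this as \textbf{pressing down}.

\begin{lemma}\label{lem_ladder}
Suppose that $G$ has a ladder.
\begin{enumerate}[label=(\alph*)]
\item If all legs have length $3K+1$ and each $A_\alpha$ is $9K$-separated, then $G$ has a bipartite, locally $K$-fat $U$-rooted minor of uncountable colouring number. For $K=0$ its model can be chosen with countable branch sets, and for $K=1$ it can be chosen $1$-fat.
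\item If $K\ge1$, all legs have length at most $s$, and $\bigcup_{\alpha\in S}A_\alpha$ is $(2s+K)$-separated, then $G$ has a $K$-fat $U$-rooted minor of uncountable colouring number.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both parts together. In case (a) put $s=3K+1$, so that $2s+K\le9K$ if $K\ge1$.

Cut each leg $Q_{\alpha,a}$, traversed from its foot, at its last vertex in $B(X_\alpha,2K)$. This gives an initial segment $I_{\alpha,a}$ and a final segment $P_{\alpha,a}$ that share this vertex. The final segment has length greater than $K$, and the leg is a shortest path to $C_\alpha$. Hence
\begin{equation}\label{eq_stub}
d(I_{\alpha,a},C_\alpha)>K.
\end{equation}
Put $O_\alpha=C_\alpha\cup\bigcup_{a\in A_\alpha}P_{\alpha,a}$. Then $d(O_\alpha,X_\alpha)\ge2K$. So $O_\alpha$ has distance at least $2K$ from every earlier spider, and in particular the sets $O_\alpha$ are pairwise at least $2K$ apart.

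\smallskip
\emph{Thinning out the ladder.} Say that $\beta\in S\cap\alpha$ \emph{disturbs} the leg $Q_{\alpha,a}$ if $d(O_\beta,Q_{\alpha,a})<K$ or $a\in X_{\beta+1}\setminus X_\beta$. A vertex has distance less than $K$ from at most one $O_\beta$, so at most $s+2$ ordinals disturb a given leg. We colour $S$ recursively with $s+3$ colours. When we come to $\alpha$, each of its legs has a colour that appears on none of the ordinals disturbing it. One colour serves for infinitely many legs. Give $\alpha$ this colour, and discard the legs and feet for which it does not serve.

Replace $S$ by a stationary colour class, and let $A_\alpha$ and $O_\alpha$ refer to the remaining feet and legs. Now every $\beta\in S$ satisfies
\begin{gather}
\text{$O_\beta$ has distance at least $K$ from every other spider, and}\label{eq_far}\\
\text{$X_{\beta+1}\setminus X_\beta$ contains no foot of any spider.}\label{eq_feet}
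\end{gather}

\smallskip
\emph{The minor.} Let $A$ be the set of vertices that lie in $A_\alpha$ for $\kappa$ many $\alpha\in S$. By pressing down, the set of $\alpha\in S$ with $A_\alpha\not\subseteq A$ is non-stationary. Enumerate $A$ in order type at most $\kappa$. Choose recursively $g(a)\in S$ for $a\in A$ so that $a\in A_{g(a)}$ and $g(a)$ exceeds the supremum of all earlier values. Then $g$ is injective. Its range contains none of its own limit points and is therefore non-stationary. Hence
\[
S'=\{\alpha\in S: A_\alpha\subseteq A\}\setminus g(A)
\]
is stationary. Let $H$ be the bipartite graph with sides $A$ and $S'$ in which $\alpha$ has neighbourhood $A_\alpha$.

Suppose that $H$ has an orientation with finite out-degrees. Then every $\alpha\in S'$ receives an edge from some $a_\alpha\in A_\alpha$, and pressing down gives a vertex of infinite out-degree. So by Lemma~\ref{lem_orient}, $H$ has uncountable colouring number.

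We model $H$ with the branch paths $P_{\alpha,a}$ and the branch sets
\[
V_\alpha=C_\alpha,\qquad V_a=J_a\cup P_{g(a),a}\cup C_{g(a)},
\]
where $J_a$ is the union of all $I_{\alpha,a}$ with $\alpha\in S'\cup\{g(a)\}$ and $a\in A_\alpha$. All branch sets are connected and meet $U$.

If $K=0$, then $V_a=\{a\}\cup C_{g(a)}$ and each branch path is a single edge. Since $C_\beta\subseteq X_{\beta+1}\setminus X_\beta$, the branch sets are disjoint by \eqref{eq_feet}. They are countable, and we are done.

\smallskip
\emph{Fatness.} Let $K\ge1$. Distinct legs of one spider are at least $K$ apart, because their feet are more than $2s+K$ apart. Together with \eqref{eq_stub} and \eqref{eq_far}, this shows that every $V_\alpha$ and every branch path has distance at least $K$ from all other branch sets and branch paths, apart from those incident with it. By \eqref{eq_far}, moreover, $P_{\alpha,a}$ meets $V_a$ only in its first vertex.

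It remains to compare $V_a$ and $V_{a'}$ for distinct $a,a'\in A$. The set $V_{a'}$ is built from spiders other than $g(a)$, so by \eqref{eq_far} it has distance at least $K$ from $P_{g(a),a}\cup C_{g(a)}$. The same holds with $a$ and $a'$ exchanged. Also
\[
d(J_a,J_{a'})\ge d(a,a')-2s.
\]
In case (b) this is at least $K$, and we have a $K$-fat model.

In case (a) it is at least $K$ whenever $a$ and $a'$ have a common neighbour in $H$. Moreover, $J_a$ and $J_{a'}$ are always disjoint. Indeed, $I_{\alpha,a}-a\subseteq X_{\alpha+1}\setminus X_\alpha$, the sets $X_{\alpha+1}\setminus X_\alpha$ with $\alpha\in S$ are disjoint and contain no feet, and distinct legs of one spider are disjoint. So we have a model of $H$ that is locally $K$-fat and $1$-fat.
\end{proof}

\section{The decomposition lemma}\label{sec_dec}

Call a ladder an \textbf{$L$-ladder} if all its legs have length $3K+1$, each $A_\alpha$ is $L$-separated, and any two vertices of $\bigcup_{\alpha<\kappa}X_\alpha$ are joined by a geodesic of $G$ inside this union. Put
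\[
R=L+6K.
\]
A set $X\subseteq V(G)$ is \textbf{good} if, for every $U$-component $D$ of $G-B(X,3K)$, the set $N(D)$ has no infinite $R$-separated subset. In this case a maximal $R$-separated subset $F$ of $N(D)$ is finite and satisfies
\begin{equation}\label{eq_net}
F\subseteq N(D)\subseteq B(F,R).
\end{equation}
For $K=L=0$, being good is the property of having finite adhesion towards $U$ from \cite{LP}.

\begin{lemma}[Decomposition lemma]\label{lem_dec}
Suppose that $G$ has no $L$-ladder. Then for every infinite $X\subseteq V(G)$ there are a limit ordinal $\lambda$ and a continuous chain $(X_i)_{i\le\lambda}$ of good sets such that $X_0=\varnothing$, $X\subseteq X_\lambda$, and $|X_i|<|X|$ for all $i<\lambda$.
\end{lemma}

\subsection{The closure lemma}

\begin{lemma}\label{lem_union}
Finite sets are good. So is the union of a chain of good sets whose length has uncountable cofinality.
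\end{lemma}

\begin{proof}
A ball of radius $3K$ contains at most one vertex of an $R$-separated set, which gives the first assertion. For the second, let $X=\bigcup_jX_j$, let $D$ be a $U$-component of $G-B(X,3K)$, and let $Y\subseteq N(D)$ be countable and $R$-separated. Then $Y\subseteq B(X_j,3K)$ for some $j$. So $Y$ lies in the neighbourhood of the component of $G-B(X_j,3K)$ that includes $D$. Hence $Y$ is finite.
\end{proof}

\begin{lemma}[Closure lemma]\label{lem_closure}
Suppose that $G$ has no $L$-ladder.
\begin{enumerate}
\item If $\kappa$ is regular and uncountable, then every set $X$ of at most $\kappa$ vertices is included in the union of a continuous chain of length $\kappa$ of good sets of size less than $\kappa$.
\item Every infinite set of vertices is included in a good set of the same size.
\end{enumerate}
\end{lemma}

\begin{proof}
First consider a set $Y$ that is not good. Take a $U$-component $D$ of $G-B(Y,3K)$ and an infinite $R$-separated set $\{y_n:n\in\NN\}\subseteq N(D)$. Pick $a_n\in Y$ with $d(a_n,y_n)\le3K$. Pick a countable connected set $C\subseteq D$ that meets $U$ and contains a neighbour of every $y_n$. The $a_n$ are pairwise more than $L$ apart, and $d(a_n,C)=3K+1$. So there is a spider over $Y$ with $L$-separated feet and legs of length $3K+1$.

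For (1), enumerate $X$ in order type at most $\kappa$, and define a continuous chain $(X_\alpha)_{\alpha<\kappa}$ starting from $X_0=\varnothing$. To obtain $X_{\alpha+1}$, add to $X_\alpha$ the $\alpha$th vertex of $X$ if there is one, a geodesic between any two vertices of $X_\alpha$, and, if $X_\alpha$ is not good, a spider over $X_\alpha$ as above. All these sets have size less than $\kappa$. As there is no $L$-ladder, $X_\alpha$ is good for all $\alpha$ in some club. The restriction of the chain to this club is as required.

For (2), apply (1) with $\kappa=|X|^+$. By regularity, some member of the chain includes $X$.
\end{proof}

\subsection{Proof of the decomposition lemma}

\begin{proof}[Proof of Lemma~\ref{lem_dec}]
We may always replace the first member of a chain by the good set $\varnothing$. Let $\kappa=|X|$. If $\kappa=\aleph_0$, enumerate a countable good superset of $X$ in order type $\omega$ and take its initial segments. If $\kappa$ is regular and uncountable, take the chain from Lemma~\ref{lem_closure}(1), followed by its union. In both cases Lemma~\ref{lem_union} shows that all members are good.

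For singular $\kappa$ we follow \cite[\S4]{BCKR}, with one extra row to make the last set good. Let $\lambda=\cf(\kappa)$. Fix a continuous, strictly increasing sequence of cardinals $(\kappa_i)_{i\le\lambda}$ with $\kappa_0>\lambda$ and $\kappa_\lambda=\kappa$. By recursion on $j<\omega_1$, and for each $j$ by recursion on $i\le\lambda$, choose good sets $X_{i,j}$ of size $\kappa_i$, each with an enumeration in order type $\kappa_i$, such that
\begin{enumerate}[label=(\roman*)]
\item $X\subseteq X_{\lambda,0}$,
\item $X_{i',j'}\subseteq X_{i,j}$ whenever $i'\le i$ and $j'\le j$, and
\item $X_{i,j+1}$ contains the first $\kappa_i$ elements of $X_{i',j}$ whenever $i<i'\le\lambda$.
\end{enumerate}
At most $\kappa_i$ vertices are prescribed for $X_{i,j}$, so this is possible by Lemma~\ref{lem_closure}(2).

The set $X_i=\bigcup_{j<\omega_1}X_{i,j}$ has size $\kappa_i$ and is good by Lemma~\ref{lem_union}. These sets form a chain by (ii). For a limit $\ell\le\lambda$, condition (iii) and $\kappa_\ell=\sup_{i<\ell}\kappa_i$ give $X_{\ell,j}\subseteq\bigcup_{i<\ell}X_{i,j+1}$ for all $j$. So the chain is continuous.
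\end{proof}

\section{Layerings}\label{sec_layer}

A set of vertices is \textbf{$\Delta$-small} if it is a finite union of sets of diameter at most $\Delta$. A \textbf{$\Delta$-layering} for $U$ is a sequence
\[
\varnothing=Z_0\subseteq Z_1\subseteq Z_2\subseteq\cdots\subseteq V(G)
\]
with $U\subseteq\bigcup_nZ_n$ such that $E\cap Z_{n+1}$ is $\Delta$-small for every $n$ and every component $E$ of $G-Z_n$. Layerings are related to the tree-decompositions with bags covered by boundedly many balls that are studied in \cite{Hick,NSS1}. Here the number of balls is unbounded, so our constants must not depend on it.

\begin{lemma}\label{lem_zero}
In a connected graph, every set of vertices with a $0$-layering is normally spanned.
\end{lemma}

\begin{proof}
The $0$-small sets are the finite sets. By induction on $n$, every component of $G-Z_n$ has finite neighbourhood, and every ray has a tail in one of these components. So each $Z_n$ is dispersed, and Theorem~\ref{thm_Jung} applies.
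\end{proof}

\subsection{Existence of layerings}

\begin{thm}\label{thm_layering}
If $G$ has no $L$-ladder, then $U$ has a $4R$-layering, where $R=L+6K$.
\end{thm}

\begin{proof}
A \emph{strategy} is a map $\sigma$ that assigns a $4R$-small set $\sigma(E)\subseteq V(G)$ to every connected set $E$. A \emph{$\sigma$-run} is an infinite sequence $E_0\supseteq E_1\supseteq\cdots$ of connected sets with a common vertex in $U$, such that $E_{n+1}\cap\sigma(E_n)=\varnothing$ for all $n$. We say that $\sigma$ \emph{clears} a set $X$ if every $\sigma$-run has a member that avoids $B(X,3K)$.

We show by induction on $|X|$ that every $X\subseteq V(G)$ is cleared by some strategy. If $X$ is finite, take the constant strategy with value $B(X,3K)$. If $X$ is infinite, take the chain $(X_i)_{i\le\lambda}$ from Lemma~\ref{lem_dec} and write $B_i=B(X_i,3K)$. These sets also form a continuous chain, with $B_0=\varnothing$. By induction, for each $i<\lambda$ some strategy $\sigma_i$ clears $X_{i+1}$.

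Let $E$ be connected. If $E$ misses $U$ or $B_\lambda$, put $\sigma(E)=\varnothing$. Otherwise there is a unique $i=i(E)<\lambda$ such that $E$ avoids $B_i$ and meets $B_{i+1}$. Let $D(E)$ be the $U$-component of $G-B_i$ that includes $E$, and put
\[
\sigma(E)=\sigma_{i(E)}(E)\cup B\bigl(N(D(E)),R\bigr).
\]
By \eqref{eq_net}, the second set is covered by finitely many balls of radius $2R$. So $\sigma$ is a strategy.

Suppose that all members of a $\sigma$-run $(E_n)$ meet $B_\lambda$, and let $u\in U\cap\bigcap_nE_n$. The ordinals $i_n=i(E_n)$ are non-decreasing. If they were eventually equal to some $i$, then a tail of the run would be a $\sigma_i$-run all of whose members meet $B_{i+1}$, contrary to the choice of $\sigma_i$. So $\ell=\sup_ni_n\le\lambda$ is a limit ordinal above all $i_n$, and $u\notin B_\ell$.

Let $D$ be the component of $G-B_\ell$ containing $u$. As $X_\ell$ is good, there is a finite set $F$ as in \eqref{eq_net}. Choose $n$ with $F\subseteq B_{i_n}$. Since $D\subseteq D(E_n)$, we have $F\subseteq N(D(E_n))$, and therefore
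\[
N(D)\subseteq B(F,R)\subseteq\sigma(E_n).
\]
So the connected set $E_{n+1}$ contains $u$ and avoids $N(D)$, which gives $E_{n+1}\subseteq D$. But $E_{n+1}$ meets $B_{i_{n+1}+1}\subseteq B_\ell$, a contradiction. Thus $\sigma$ clears $X_\lambda$, and hence $X$. This completes the induction.

Now let $\sigma$ clear $U$. Then there is no $\sigma$-run at all. Put $Z_0=\varnothing$, and obtain $Z_{n+1}$ from $Z_n$ by adding $E\cap\sigma(E)$ for every component $E$ of $G-Z_n$. If some $u\in U$ lay in no $Z_n$, then the components of the graphs $G-Z_n$ containing $u$ would form a $\sigma$-run. So $(Z_n)$ is a $4R$-layering for $U$.
\end{proof}

\subsection{From layerings to quasi-isometries}

\begin{thm}\label{thm_additive}
If $U$ has a $\Delta$-layering, then $U$ is $(1,8\Delta)$-normally spanned. If moreover $U=V(G)$, then the target graph can be chosen to have a normal spanning tree.
\end{thm}

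\begin{proof}
By Lemma~\ref{lem_zero} we may assume that $\Delta\ge1$. Let $(Z_n)$ be the layering and $Z=\bigcup_nZ_n$. A \emph{node of level $n$} is a pair $t=(n,E_t)$ where $E_t$ is a component of $G-Z_n$. Put $W_t=E_t\cap Z_{n+1}$. Write $s\le t$ if the level of $s$ is at most that of $t$ and $E_s\supseteq E_t$. This makes the nodes a tree with root $(0,V(G))$. The sets $W_t$ are disjoint with union $Z$, and
\begin{equation}\label{eq_tree}
N(E_t)\subseteq\bigcup_{s<t}W_s,\qquad\qquad W_s\cap E_t\ne\varnothing\ \Rightarrow\ s\ge t.
\end{equation}
Partition each $W_t$ into finitely many \emph{cells} of diameter at most $\Delta$, and let each vertex outside $Z$ form a cell of its own. Choose one vertex in each cell as its \emph{hub}, and let $f$ map every vertex to the hub of its cell. By \eqref{eq_tree}, we have $f(E_t)\subseteq E_t$ for all $t$.

A \emph{$t$-detour} is a geodesic with both ends in $\bigcup_{s\le t}W_s$ and all inner vertices in $E_t$. Its \emph{type} consists of the cell of its first vertex, the cell of its last vertex, and its length. For fixed $t$, only finitely many cells can occur here, and they are bounded. So there are only finitely many types. Fix one \emph{standard} $t$-detour of each type that occurs. Let $F_t$ consist of $f(W_t)$ and the $f$-images of all inner vertices of standard $t$-detours. Then $F_t$ is a finite subset of $E_t$. Let $Z'_n$ be the union of the sets $F_t$ over all nodes of level less than $n$.

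\smallskip
\emph{The target graph.} A \emph{track} of length $m$ is a sequence of hubs $z_0,\dots,z_m$ such that
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $d(z_k,z_l)\le|k-l|+4\Delta$ for all $k,l$, and
\item\label{T2} for every $n$, the entries outside $Z'_n$, if any, lie in a single component of $G-Z_n$.
\end{enumerate}
To form $G'$, start with the hubs as an independent set. For every track, add a new path $w_0\dots w_m$ and join each $w_k$ to $z_k$ by a new path of length $2\Delta$.

Every vertex of $G'$ is within distance $2\Delta$ of a hub. A path in $G'$ between two hubs that has no inner hub joins entries $z_k,z_l$ of one track and has length $|k-l|+4\Delta$. By \ref{T1}, it follows that $d_{G'}\ge d$ on the hubs. Hence
\[
d_{G'}(f(x),f(y))\ge d(x,y)-2\Delta\qquad\text{for all }x,y\in V(G).
\]

\smallskip
\emph{Constructing tracks.} For a vertex $x$, let $T_x=\{t:x\in E_t\}$ and $W(x)=\bigcup_{t\in T_x}W_t$. The set $T_x$ is a rooted path or ray in the tree of nodes. If $x\in Z$, then $T_x$ is finite and $x\in W(x)$; in this case put $E(x)=\varnothing$. Otherwise $T_x$ is infinite, and we put $E(x)=\bigcap_{t\in T_x}E_t$. We claim:
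\begin{equation}\label{eq_track}
\text{for every $w\in W(x)$ there is a track of length $d(x,w)$ from $f(x)$ to $f(w)$.}
\end{equation}

Let $v_0\dots v_m$ be a geodesic from $x$ to $w$. Its vertices before the first visit to $W(x)$, if there are any, form a connected set that contains $x$ and avoids $W(x)$. By induction on the level, this set lies in $E_t$ for all $t\in T_x$, and so in $E(x)$.

Next consider consecutive visits $v_i,v_j$ to $W(x)$ with $j>i+1$, and let $J=\{v_{i+1},\dots,v_{j-1}\}$. If $J\subseteq E(x)$, leave $J$ unchanged. Otherwise there is a largest $t\in T_x$ with $J\subseteq E_t$. As $J$ is connected and avoids $W_t$, it lies in $E_{t'}$ for a successor $t'\notin T_x$ of $t$. By \eqref{eq_tree}, the set $E_{t'}$ avoids $W(x)$, so
\[
v_i,v_j\in N(E_{t'})\subseteq\bigcup_{s\le t}W_s.
\]
Thus $v_i\dots v_j$ is a $t$-detour. Replace its inner vertices by those of the standard $t$-detour of the same type.

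Let $v'_0,\dots,v'_m$ be the sequence obtained by making all these replacements, and put $z_k=f(v'_k)$. Every $z_k$ lies in $E(x)$ or in some $F_t$ with $t\in T_x$. So if $z_k\notin Z'_n$, then $z_k$ and $x$ lie in the same component of $G-Z_n$. This gives \ref{T2}.

For \ref{T1}, put $k^-=i$ and $k^+=j$ if $k$ is an inner index of a replaced segment $v_i\dots v_j$, and put $k^-=k^+=k$ otherwise. The ends of a standard detour lie in the same cells as the ends of the segment it replaces, so
\[
d(v'_k,v_{k^\pm})\le|k-k^\pm|+\Delta.
\]
Let $k<l$. If both are inner indices of the same replaced segment, then $d(v'_k,v'_l)\le l-k$. Otherwise $k^+\le l^-$, and going through $v_{k^+}$ and $v_{l^-}$ gives $d(v'_k,v'_l)\le l-k+2\Delta$. Applying $f$ adds at most $2\Delta$. This proves \ref{T1}, and hence \eqref{eq_track}.

\smallskip
\emph{The upper bound.} Let $P$ be a geodesic between arbitrary vertices $x$ and $y$. If $P$ avoids $Z$, then its vertices form a track. Otherwise let $n$ be minimal such that $P$ meets $Z_{n+1}$, say in $w$. Then $P\subseteq E_t$ for a node $t$ of level $n$, and $w\in W_t\subseteq W(x)\cap W(y)$. So \eqref{eq_track} gives tracks from $f(x)$ and from $f(y)$ to $f(w)$, of total length $d(x,y)$. In either case,
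\[
d_{G'}(f(x),f(y))\le d(x,y)+8\Delta.
\]
Thus $G'$ is connected and $f$ is a $(1,8\Delta)$-quasi-isometry.

\smallskip
\emph{The normal tree.} Let $E'$ be a component of $G'-Z'_n$ that contains a hub. By \ref{T2}, all hubs in $E'$ lie in $E_t$ for a single node $t$ of level $n$. Hence $E'\cap Z'_{n+1}\subseteq F_t$ is finite. Since $f(U)\subseteq f(Z)\subseteq\bigcup_nZ'_n$, the sequence $(Z'_n)$ is a $0$-layering for $f(U)$ in $G'$. By Lemma~\ref{lem_zero}, some normal tree $T$ of $G'$ includes $f(U)$.

If $U=V(G)$, then $T$ contains all hubs. So every component of $G'-T$ is finite, and its neighbourhood is a finite chain in $T$. Join the top of this chain to one of its neighbours in the component, and add a normal spanning tree of the component rooted at that neighbour. Doing this for all components gives a normal spanning tree of $G'$.
\end{proof}

\section{The hard implication}\label{sec_hard}

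\begin{proof}[Proof of Theorem~\ref{thm_main}(1) and Theorem~\ref{thm_indep}(1)]
Suppose that every locally $K$-fat $U$-rooted minor of $G$ has countable colouring number. By Lemma~\ref{lem_ladder}(a), there is no $9K$-ladder. Theorem~\ref{thm_layering}, with $L=9K$ and $R=15K$, gives a $60K$-layering for $U$. By Theorem~\ref{thm_additive}, $U$ is $(1,480K)$-normally spanned.

For $K\le1$, the model in Lemma~\ref{lem_ladder}(a) is $K$-fat. So the same argument proves $(*_0)$ and $(*_1)$.
\end{proof}

This argument uses the hypothesis only for bipartite minors. For $K=0$ it uses it only for those with countable branch sets, so it also recovers the sharper form of Theorem~\ref{thm_LP} in \cite[Theorem~6.1]{LP}.

\begin{proof}[Proof of Corollary~\ref{cor_main}]
Lemma~\ref{lem_easy} gives $(1)\Rightarrow(3)$, Theorem~\ref{thm_main}(1) gives $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is trivial. The last assertion follows from the second part of Theorem~\ref{thm_additive}.
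\end{proof}

\section{Fat minors and independence}\label{sec_fat}

The two parts of Lemma~\ref{lem_ladder} differ mainly in whether the feet are separated within each spider or across all spiders. We now show that the possibility of passing from the first situation to the second depends on set theory.

\subsection{A counterexample under the Continuum Hypothesis}

The diagonalisation below is in the spirit of the indivisible $(\aleph_0,\aleph_1)$-graphs of Diestel and Leader \cite{DL}.

\begin{proof}[Proof of Theorem~\ref{thm_indep}(2)]
For $k\ge1$, let $\Gamma_k$ be the graph on the set $[\NN]^k$ of $k$-element subsets of $\NN$ in which two sets are adjacent if they share exactly $k-1$ elements. Disjoint sets have distance $k$ in $\Gamma_k$, and $[Y]^k$ is connected for every infinite $Y\subseteq\NN$. Form a countable connected graph $\Gamma$ from the disjoint union of all $\Gamma_k$ by adding a vertex with one neighbour in each of them.

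By the Continuum Hypothesis, we can list the subsets of $[\NN]^k$ as $(\Phi_{k,\xi})_{\xi<\omega_1}$. For each $\alpha<\omega_1$, choose an infinite set $Y_{k,\alpha}\subseteq\NN$ with the following property: for every $\xi<\alpha$, there is a cofinite subset $Y'$ of $Y_{k,\alpha}$ such that $[Y']^k$ is included in $\Phi_{k,\xi}$ or disjoint from it. To find it, enumerate the countably many $\xi<\alpha$, use Ramsey's theorem to obtain a decreasing sequence of infinite homogeneous sets, and take an infinite set almost included in all of them.

Let $A_{k,\alpha}$ be an infinite family of pairwise disjoint $k$-element subsets of $Y_{k,\alpha}$. To obtain $G$ from $\Gamma$, add for all $k$ and $\alpha$ a new vertex, and join it to every member of $A_{k,\alpha}$ by a new path of length $k$. The vertices added for $k$ and $\alpha$ form a countable component $D_{k,\alpha}$ of $G-\Gamma$ with neighbourhood $A_{k,\alpha}$. Let $U=V(G)$.

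We first show that $U$ is not coarsely normally spanned. Given $K$, fix $k>9K$. A path between two vertices of $\Gamma_k$ that leaves $\Gamma_k$ has length at least $2k$, so each $A_{k,\alpha}$ is $9K$-separated in $G$. Put $X_\alpha=V(\Gamma)\cup\bigcup_{\beta<\alpha}D_{k,\beta}$. The bodies $D_{k,\alpha}\setminus B(V(\Gamma),3K)$ and the sets of feet $A_{k,\alpha}$, for $\alpha<\omega_1$, then give a ladder as in Lemma~\ref{lem_ladder}(a). So for every $K$ there is a locally $K$-fat minor of uncountable colouring number, and Lemma~\ref{lem_easy} gives the claim.

Now consider a $2$-fat model of a graph $H$ in $G$. We show that $H$ has countable colouring number. Choose $\xi_k$ so that $\Phi_{k,\xi_k}$ is the set of vertices of $\Gamma_k$ that lie in some branch set. Call $D_{k,\alpha}$ \emph{ordinary} if $\alpha>\xi_k$ and no branch path meets both $D_{k,\alpha}$ and $\Gamma$. The branch paths are finite and pairwise disjoint, and $\Gamma$ is countable. So all but countably many $D_{k,\alpha}$ are ordinary.

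Let $D=D_{k,\alpha}$ be ordinary. For some cofinite subset $Y'$ of $Y_{k,\alpha}$, the connected set $[Y']^k$ either avoids all branch sets or is covered by them. Distinct branch sets are non-adjacent, so in either case $[Y']^k$ meets at most one branch set. It contains all but finitely many members of $A_{k,\alpha}$. Hence only finitely many branch sets meet $N(D)$.

Let $H_D$ be the countable set of all $h$ with $V_h\subseteq D$. Every branch path incident with such a $V_h$ stays in $D$. So each neighbour of $H_D$ outside $H_D$ has a branch set that meets $N(D)$, and there are only finitely many such neighbours. Only countably many vertices of $H$ lie in no $H_D$, because their branch sets meet $\Gamma$ or a component that is not ordinary. List these vertices first and then the sets $H_D$ one after another, each block in order type at most $\omega$. Then every vertex has finitely many earlier neighbours.

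For $K\ge2$ every $K$-fat model is $2$-fat, so $G$ refutes $(*_K)$.
\end{proof}

\subsection{Fat obstructions under a forcing axiom}\label{sec_PFA}

The axiom $\PFA$ \cite{Baumgartner} states the following. Let $\PP$ be a proper partial order, and let $\dot S$ be a name that is forced to be a stationary subset of $\omega_1$. Then for any $\aleph_1$ dense subsets of $\PP$ there is a filter $\mathcal F$ meeting all of them such that
\[
\{\xi<\omega_1:\text{ some }p\in\mathcal F\text{ forces }\xi\in\dot S\}
\]
is stationary. We apply it only to countable and to countably closed partial orders, both of which are proper.

\begin{lemma}\label{lem_PFA}
Assume $\PFA$, and let $K\ge1$. If $G$ has a $72K$-ladder, then it has a $K$-fat $U$-rooted minor of uncountable colouring number.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sec_ladders} for the given ladder, and put $X=\bigcup_{\alpha<\kappa}X_\alpha$. All legs have length $3K+1\le4K$. For countable $Y\subseteq X$, let
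\[
S(Y)=\{\alpha\in S: A_\alpha\cap B(Y,9K)\text{ is infinite}\}.
\]
In each of two cases we construct a ladder to which Lemma~\ref{lem_ladder}(b) applies.

\smallskip
\emph{Case 1: $S(Y)$ is unbounded in $\kappa$ for some countable $Y\subseteq X$.} For all $y\in Y$ and $\alpha\in S$, fix a shortest $y$--$C_\alpha$ path of $G$ inside $X$. Choose recursively $\alpha_\xi\in S(Y)$ for $\xi<\omega_1$ as follows. Let $X'_\xi$ be the union of $Y$, the bodies $C_{\alpha_\eta}$ with $\eta<\xi$, and the fixed paths from $Y$ to these bodies. This is a countable subset of $X$, so we can choose $\alpha_\xi$ with $X'_\xi\subseteq X_{\alpha_\xi}$. The chain $(X'_\xi)_{\xi<\omega_1}$ is continuous. Put $Y_\xi=Y\cap B(A_{\alpha_\xi},9K)$.

Let $\PP$ be the countable partial order of finite $27K$-separated subsets of $Y$, ordered by reverse inclusion. Consider $p\in\PP$ and $\xi<\omega_1$. A ball of radius $36K$ contains at most one vertex of $A_{\alpha_\xi}$. So some $a\in A_{\alpha_\xi}\cap B(Y,9K)$ has distance more than $36K$ from $p$. Any $y\in Y$ with $d(a,y)\le9K$ is then a new vertex of $Y_\xi$ that can be added to $p$. Hence, for all $\xi$ and $n$, the conditions with at least $n$ vertices in $Y_\xi$ are dense.

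The union of a filter meeting these $\aleph_1$ dense sets is a $27K$-separated set $A\subseteq Y$ that meets every $Y_\xi$ in an infinite set. The body $C_{\alpha_\xi}$, the feet $A\cap Y_\xi$ and the fixed paths form a spider over $X'_\xi$ inside $X'_{\xi+1}$. Its legs have length at most $13K$. So Lemma~\ref{lem_ladder}(b) applies with $s=13K$.

\smallskip
\emph{Case 2: $S(Y)$ is bounded in $\kappa$ for every countable $Y\subseteq X$.} A condition $p\in\PP$ now consists of an ordinal $\delta^p<\omega_1$, a continuous chain $(Y^p_\xi)_{\xi\le\delta^p}$ of countable subsets of $X$, and a $9K$-separated set $A^p\subseteq Y^p_{\delta^p}$. A condition $q$ extends $p$ if the chain of $p$ is an initial segment of the chain of $q$ and $A^p\subseteq A^q$. Taking unions shows that $\PP$ is countably closed.

Say that $p$ \emph{marks} $\xi<\delta^p$ if there is $\alpha\in S$ such that
\[
Y^p_\xi\subseteq X_\alpha,\qquad A_\alpha\cap A^p\cap Y^p_\xi\text{ is infinite},\qquad\text{spider $\alpha$ lies in }Y^p_{\xi+1}.
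\]
Marking is preserved under extension. Let $\dot S$ name the set of ordinals marked by some condition in the generic filter. We claim that $\dot S$ is forced to be stationary.

Let $p_0$ force that $\dot E$ is a club in $\omega_1$, and let $\theta$ be a sufficiently large regular cardinal. Since $S$ is stationary, there is an elementary submodel $\mathcal M$ of $H(\theta)$ that contains $G$, the ladder, $\PP$, $p_0$ and $\dot E$, and for which $\mathcal M\cap\kappa$ is an ordinal $\alpha\in S$. Then $\mathcal M\cap X=X_\alpha$, and every countable element of $\mathcal M$ is a subset of $\mathcal M$.

Suppose that $p_n\in\mathcal M$ has been defined. By elementarity, $S(A^{p_n})$ is bounded below $\alpha$. So $\alpha\notin S(A^{p_n})$, and we can pick $a_n\in A_\alpha\setminus B(A^{p_n},9K)$. As $a_n\in X_\alpha\subseteq\mathcal M$, we can extend $p_n$ inside $\mathcal M$ by adding $a_n$ to $A^{p_n}$ and to a new last member of the chain. Extend further, still inside $\mathcal M$, to a condition $p_{n+1}$ that forces $\gamma_n\in\dot E$ for some ordinal $\gamma_n$ with $\delta^{p_n}<\gamma_n<\delta^{p_{n+1}}$.

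Let $\delta=\sup_n\delta^{p_n}$. Define a common extension $q$ of all $p_n$ with $\delta^q=\delta+1$ as follows. Put $A^q=\bigcup_nA^{p_n}$, let $Y^q_\delta$ be the union of the earlier members of the chain, and obtain $Y^q_{\delta+1}$ by adding spider $\alpha$. Then $Y^q_\delta\subseteq\mathcal M\cap X=X_\alpha$, and the distinct vertices $a_n$ show that $q$ marks $\delta$. Also $q$ forces $\delta=\sup_n\gamma_n\in\dot E$. This proves the claim.

For each $\xi<\omega_1$, consider the conditions $p$ with $\delta^p>\xi$ such that either $p$ marks $\xi$ or no extension of $p$ does. They form a dense set. Apply $\PFA$ to these dense sets and to $\dot S$, obtaining a filter $\mathcal F$. It determines a continuous chain $(Y_\xi)_{\xi<\omega_1}$ of countable sets and a $9K$-separated set $A=\bigcup_{p\in\mathcal F}A^p$.

If a condition in $\mathcal F$ forces $\xi\in\dot S$, then by the choice of the dense sets some condition in $\mathcal F$ marks $\xi$. So stationarily many $\xi$ are marked by conditions in $\mathcal F$. For each of them, take a witnessing spider $\alpha$ and keep only its legs with feet in $A\cap Y_\xi$. This is a spider over $Y_\xi$ inside $Y_{\xi+1}$. So Lemma~\ref{lem_ladder}(b) applies with $s=4K$.
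\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_indep}(3)]
The case $K=0$ is part of Theorem~\ref{thm_main}. Let $K\ge1$, and suppose that every $K$-fat $U$-rooted minor of $G$ has countable colouring number. By Lemma~\ref{lem_PFA}, there is no $72K$-ladder. Theorem~\ref{thm_layering}, with $L=72K$ and $R=78K$, gives a $312K$-layering for $U$. By Theorem~\ref{thm_additive}, $U$ is $(1,2496K)$-normally spanned.
\end{proof}

\end{document}
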